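# A short proof of asymptotic compactness for compressible viscous flow with inflow and outflow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fanelli, Feireisl and Hofmanová proved that the time shifts of a bounded-energy weak solution of the barotropic Navier–Stokes system with inflow and outflow are precompact, and that their limits are solutions defined for all times. We give a short self-contained proof for the full range $\gamma>3/2$. One lemma, proved without the div–curl lemma or Riesz commutators, yields both the interior equi-integrability of the pressure and the effective viscous flux identity. The spatial mean $y$ of the variance of $\sqrt{\rho_n}$ is then shown to satisfy $y'+\kappa y^{\gamma+1}\le0$. The argument does not require renormalizing the limit density, and it needs no regularity of the outflow set.

## 1. Introduction

### 1.1 Setting

Let $Q\subset\mathbb R^3$ be a bounded $C^2$ domain with outer normal $\mathbf n$. The data are $u_b\in C^1(\overline Q;\mathbb R^3)$, $0\le\rho_b\in C(\partial Q)$ and $g\in C(\overline Q;\mathbb R^3)$. Put $\Gamma_{\rm in}=\{x\in\partial Q:u_b\cdot\mathbf n<0\}$ and $\Gamma_{\rm out}=\partial Q\setminus\Gamma_{\rm in}$. For $\mu>0$ and $\lambda\ge0$, set
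$$\mathbb S(\nabla u)=\mu\big(\nabla u+\nabla u^T-\tfrac23\operatorname{div}u\,\mathbb I\big)+\lambda\operatorname{div}u\,\mathbb I,\qquad \nu=\tfrac43\mu+\lambda .$$

The pressure $p\in C^1[0,\infty)$ satisfies, for some $a,\bar a>0$ and $\gamma>3/2$,
$$p(0)=0,\qquad p'(z)\ge az^{\gamma-1}\ \ (z>0),\qquad p'(z)\le \bar az^{\gamma-1}\ \ (z>1).$$
In particular,
$$|p(z)-p(z')|\ge\tfrac a\gamma|z^\gamma-z'^\gamma|\ge\tfrac a\gamma|z-z'|^\gamma .\tag{1}$$
Let $P$ solve $zP'-P=p$. It is continuous and convex on $[0,\infty)$, and both $p$ and $P$ lie between $cz^\gamma-C$ and $C(1+z^\gamma)$. The energy is
$$\mathcal E(t)=\int_Q\Big(\frac{|m-\rho u_b|^2}{2\rho}+P(\rho)\Big)(t,x)\,dx,$$
where the integrand is extended to $\rho=0$ as a convex lower semicontinuous function. Put $r=2\gamma/(\gamma+1)$, so that $r>6/5$.

As in [FFH, Definition 2.1], a *solution on* $(\tau,\infty)$, with $\tau\ge-\infty$, is a weakly continuous curve $t\mapsto(\rho,m)(t)\in L^\gamma(Q)\times L^r(Q;\mathbb R^3)$ such that:

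- $\rho\ge0$, and $m=\rho u$ with $u-u_b\in L^2_{\rm loc}(\tau,\infty;W^{1,2}_0(Q))$;
- there is a boundary density $0\le\rho_\Gamma\in L^\gamma_{\rm loc}(\tau,\infty;L^\gamma(\partial Q,|u_b\cdot\mathbf n|\,dS))$, equal to $\rho_b$ on $\Gamma_{\rm in}$;
- $\limsup_{t\downarrow\tau}\mathcal E(t)<\infty$, and the following four relations hold.

For $\varphi\in C^1_c((\tau,\infty)\times\overline Q)$,
$$\iint\rho\,(\partial_t\varphi+u\cdot\nabla\varphi)=\int\!\!\int_{\partial Q}\varphi\,\rho_\Gamma\,u_b\cdot\mathbf n.\tag{C}$$
For $\varphi\in C^1_c((\tau,\infty)\times(Q\cup\Gamma_{\rm in}))$ and $b\in C^1[0,\infty)$ with $b'$ compactly supported,
$$\iint b(\rho)(\partial_t\varphi+u\cdot\nabla\varphi)+\big(b(\rho)-\rho b'(\rho)\big)\varphi\operatorname{div}u=\int\!\!\int_{\Gamma_{\rm in}}\varphi\,b(\rho_b)\,u_b\cdot\mathbf n.\tag{R}$$
For $w\in C^1_c((\tau,\infty)\times Q;\mathbb R^3)$,
$$\iint\rho u\cdot\big(\partial_tw+(u\cdot\nabla)w\big)+p(\rho)\operatorname{div}w-\mathbb S(\nabla u):\nabla w+\rho g\cdot w=0.\tag{M}$$
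In $\mathcal D'(\tau,\infty)$,
$$\begin{aligned}&\mathcal E'+\int_Q\mathbb S(\nabla u):\nabla u+\int_{\partial Q}P(\rho_\Gamma)\,u_b\cdot\mathbf n\\&\quad\le\int_Q\big(\mathbb S(\nabla u)-\rho u\otimes u-p(\rho)\mathbb I\big):\nabla u_b+\tfrac12\rho u\cdot\nabla|u_b|^2+\rho g\cdot(u-u_b).\end{aligned}\tag{E}$$

Fix $\ell>3/2$ and put $H=L^1(Q)\times W^{-\ell,2}(Q;\mathbb R^3)$. The trajectory space is $\mathcal T=C(\mathbb R;H)$, with locally uniform convergence. If $\tau$ is finite, a solution is extended to $t\le\tau$ by its limit at $\tau+$. Solutions with bounded energy then belong to $\mathcal T$ (see §2.3). Let $\mathcal U(\overline E)$ be the set of solutions on $\mathbb R$ with $\mathcal E(t)\le\overline E$ for all $t$.

### 1.2 The theorem

**Theorem 1** ([FFH, Theorem 3.1]). *Let $(\rho_n,m_n)$ be solutions on $(\tau_n,\infty)$, where $-\infty\le\tau_n\to-\infty$. Suppose that $\mathcal E_n(t)\le\overline E$ for all $t>\tau_n$. Then a subsequence converges in $\mathcal T$ to some $(\rho,m)\in\mathcal U(\overline E)$, and $\mathcal E(t)\le\liminf_n\mathcal E_n(t)$ for every $t$.*

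This is the main theorem of [FFH]. It gives their Theorems 1.1, 1.2 and 1.4, which are parts (a), (b) and (c) below. Their Theorem 1.3 is the Birkhoff–Khinchin theorem and uses nothing about the equations. Write $\omega(X)$ for the set of limits in $\mathcal T$ of $X(\cdot+t_n)$ with $t_n\to\infty$.

**Corollary 2.** *Let $X$ be a solution with $\limsup_{t\to\infty}\mathcal E(t)\le\overline E$.*

*(a) $\mathcal U(\overline E)$ is compact in $\mathcal T$, and $\emptyset\ne\omega(X)\subset\mathcal U(\overline E)$.*

*(b) $\omega(X)$ carries a shift-invariant probability measure, that is, the law of a stationary statistical solution.*

*(c) If there is only one such measure $\mathbb P$, then $\frac1T\int_0^TF(X(t))\,dt\to\int F(Y(0))\,d\mathbb P(Y)$ as $T\to\infty$, for every bounded continuous $F:H\to\mathbb R$.*

### 1.3 Earlier proofs

The difficulty is the strong convergence of $\rho_n$, since there are no convergent initial data.

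Lions [Li] proved the effective viscous flux identity and used it to propagate compactness for $\gamma\ge9/5$. Feireisl [F1] reached $\gamma>3/2$ with his oscillation defect measure, which shows that the limit density is a renormalized solution; see also [FNP]. Feireisl and Petzeltová [FP1, FP2] showed that density oscillations decay in time, and obtained asymptotic compactness for $u_b=0$. Chang, Jin and Novotný [CJN] extended renormalization to inflow boundaries.

The proof in [FFH] combines these results. It quotes the pressure estimate from [FF] and the renormalization of the limit from [CJN]. It quotes the flux identity, the defect bound and the decay argument from [F2, Chapter 6]. To these it adds a geometric analysis near the edge of $\Gamma_{\rm out}$.

The recent preprints [Yu, HPZ, LZ] treat smaller $\gamma$ for initial value problems without inflow. They too renormalize the limit density before proving strong convergence, and [Yu, LZ] obtain the flux identity from commutator estimates. The different method of Bresch and Jabin [BJ] needs square-integrable densities. I know of no earlier proof of Theorem 1 that departs from the scheme of [FFH].

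### 1.4 What is new

The proof below makes three simplifications.

1. **One flux lemma, with no Riesz commutator (§3).** We use a test field that tends to zero uniformly. Its inertial term vanishes by the continuity equation and Cauchy–Schwarz. The limit momentum equation is never tested. The same lemma excludes interior concentration of the pressure, so no higher-integrability estimate is needed.
2. **No renormalization of the limit density (§4.1).** We compute the equation for the variance of a bounded approximation of $\sqrt{\rho_n}$. This one computation replaces the renormalization of the limit, the comparison of truncations of $\rho\log\rho$, and the construction of a decay modulus.
3. **No geometry of the inflow and outflow sets (§4.2).** A variance is at most the mean square distance to any given value. At the inflow boundary we take that value from the boundary data.

As by-products, we obtain the explicit decay bound (16) and drop three hypotheses of [FFH]: that $\Gamma_{\rm out}$ is a $C^2$ manifold with boundary, that $\inf\rho_b>0$, and that $p\in C^2(0,\infty)$.

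Several ideas are borrowed. The test operator $\nabla\Delta^{-1}$ and the comparison of $\rho$ with $(\text{w-lim}\,\rho_n^\theta)^{1/\theta}$ come from [Li]; for the latter see also Jiang and Zhang [JZ]. Estimate (11) is a form of Feireisl's oscillation bound [F1]. Its formulation as a variance appears in [Yu, LZ], and Yu uses it as a majorant for dominated convergence, as we do. Test fields built from the distance to the boundary are a known device for pressure estimates; see [Ku]. All of these are proved below in the form needed.

## 2. Preliminaries

Throughout, $I$ is a bounded open interval and $Q_I=I\times Q$. We write $\iint$ for the integral over $Q_I$, and $L^2L^6$ for $L^2(I;L^6(Q))$, and so on. Constants $C$ may depend on the data, $\overline E$, $I$ and fixed test functions.

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Put
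$$T_k(z)=\int_0^z\big(1-\chi(\xi/k)\big)\,d\xi .$$
Then $T_k$ is bounded and concave, $0\le T_k'\le1$, and $T_k(z)=z$ for $z\le k/2$.

The function $d=\operatorname{dist}(\cdot,\partial Q)$ is $C^2$ in $\overline Q$ near $\partial Q$. Fix $N\in C^1(\overline Q;\mathbb R^3)$ equal to $\nabla d$ there. Thus $N=-\mathbf n$ on $\partial Q$.

### 2.1 Tools

Besides the Sobolev and Rellich embeddings, we use the following classical facts. None of them concerns the Navier–Stokes system.

- **Aubin–Lions–Simon** [Si]. If $B_0\Subset B\subset B_1$ are Banach spaces, bounded sets of $L^\infty(I;B_0)\cap W^{1,2}(I;B_1)$ are precompact in $C(\overline I;B)$.
- **Calderón–Zygmund.** On $\mathbb R^3$, $\nabla^2\Delta^{-1}$ is bounded on $L^q$ for $1<q<\infty$, and $\nabla\Delta^{-1}$ is bounded from $L^2$ to $L^6$.
- **Hardy.** $\|w/d\|_{L^2}\le C\|\nabla w\|_{L^2}$ for $w\in W^{1,2}_0(Q)$.
- **Friedrichs** [DL, Lemma II.1]. Let $s\in L^\infty(Q_I)$ and $u\in L^2W^{1,2}$, and let $(\cdot)_\eta$ denote spatial mollification. Then $\operatorname{div}(s_\eta u)-(\operatorname{div}(su))_\eta\to0$ in $L^1(I\times Q')$ for $Q'\Subset Q$.
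- **Young measures** [Ba]. A bounded sequence $\rho_n\ge0$ in $L^1(Q_I)$ has a subsequence that generates probability measures $\pi_{t,x}$ on $[0,\infty)$. If $F$ is continuous and $F(\rho_n)$ is equi-integrable, then $F(\rho_n)\rightharpoonup\int F\,d\pi_{t,x}$ in $L^1$. If almost every $\pi_{t,x}$ is a Dirac mass, the subsequence converges in measure.

### 2.2 Energy bounds

For $v\in W^{1,2}$ and $w\in W^{1,2}_0$, integration by parts gives
$$\int_Q\mathbb S(\nabla v):\nabla w=\int_Q\nu\operatorname{div}v\operatorname{div}w+\mu\operatorname{curl}v\cdot\operatorname{curl}w.\tag{2}$$
For $v=w$, this is at least $\mu\|\nabla w\|_{L^2}^2$.

Consider a solution with $\mathcal E\le\overline E$. The energy bounds $\rho$ in $L^\gamma$ and $\rho|u|^2$ in $L^1$, hence $m$ in $L^r$. The right side of (E) is therefore at most $C(1+\|u\|_{W^{1,2}})$, while the dissipation is at least $c\|u\|^2_{W^{1,2}}-C$. For every $I\subset(\tau,\infty)$ we obtain
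$$\|\rho\|_{L^\infty L^\gamma}+\|m\|_{L^\infty L^r}+\|u\|_{L^2W^{1,2}}+\big\|\rho|u|^2\big\|_{L^\infty L^1\cap L^1L^\alpha}+\int_I\!\int_{\partial Q}\rho_\Gamma^\gamma|u_b\cdot\mathbf n|\le C.\tag{3}$$
Here $1/\alpha=1/\gamma+1/3<1$. We also have
$$\|\rho(t)-T_k(\rho(t))\|_{L^1}\le\int_{\{\rho(t)>k/2\}}\rho(t)\le Ck^{1-\gamma}.\tag{4}$$

### 2.3 The transport equation

Call $b\in C[0,\infty)\cap C^1(0,\infty)$ *admissible* if $b$ and $zb'(z)$ are bounded. We give $zb'(z)$ the value $0$ at $z=0$.

Identity (R) holds for every admissible $b$. To see this, apply it to $b_k(z)=b(k^{-1}+T_k(z))$. Since $zT_k'\le T_k$, the functions $b_k$ and $zb_k'$ converge boundedly and pointwise to $b$ and $zb'$.

**Lemma 3** (DiPerna–Lions). *Let $s\in L^\infty(Q_I)$, $u\in L^2W^{1,2}$ and $h\in L^1(Q_I)$ satisfy $\partial_ts+\operatorname{div}(su)=h$ in $\mathcal D'(Q_I)$. Then*
$$\partial_ts^2+\operatorname{div}(s^2u)=2sh-s^2\operatorname{div}u,$$
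*and $s$ has a representative in $C(\overline I;L^2(Q))$.*

*Proof.* By Friedrichs' lemma, $s_\eta$ solves the same equation with a right side that tends to $h$ in $L^1(I\times Q')$. Multiplying by $2s_\eta$ and letting $\eta\to0$ gives the identity.

Apply the same multiplication to $s_\eta-s_{\eta'}$. For $0\le\zeta\in C_c^\infty(Q)$, it shows that $t\mapsto\int\zeta(s_\eta-s_{\eta'})^2$ tends to zero in $W^{1,1}(I)$, hence uniformly, as $\eta,\eta'\to0$. Thus $s\in C(\overline I;L^2_{\rm loc}(Q))$. Since $s$ is bounded, $s\in C(\overline I;L^2(Q))$. ∎

For a solution with bounded energy, Lemma 3 applies to $T_k(\rho)$. By (4), the continuous representatives of $T_k(\rho)$ converge in $C(\overline I;L^1)$. Their limit equals $\rho$ at almost every time, and hence at every time by weak continuity. So $\rho\in C(\overline I;L^1)$ for every $I\subset(\tau,\infty)$.

By (M) and (3), $m$ is weakly continuous on $\overline I$ with values in $L^r$, which embeds compactly in $W^{-\ell,2}$. The extended solution therefore belongs to $\mathcal T$.

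### 2.4 Weak limits

Now take the sequence of Theorem 1, with $n$ so large that $\overline I\subset(\tau_n,\infty)$. Write $p_n=p(\rho_n)$.

By (C), (M) and (3), the pairings of $\rho_n$ and $m_n$ with a fixed function in $C_c^\infty(Q)$ are bounded in $W^{1,2}(I)$. By the Arzelà–Ascoli theorem and a diagonal argument, a subsequence satisfies, for every $I$,
$$(\rho_n,m_n)\to(\rho,m)\ \text{ in }C_{\rm weak}(\overline I;L^\gamma\times L^r),\qquad u_n-u\rightharpoonup0\ \text{ in }L^2W_0^{1,2}.\tag{5}$$
We may also assume that the boundary densities converge weakly in the weighted $L^\gamma$ space of (3), and that $\rho_n$ generates a Young measure $\pi_{t,x}$ on $\mathbb R\times Q$.

For almost every $t$, the sequence $m_n(t)-\rho_n(t)u(t)$ converges weakly in $L^q$ for a fixed $q>6/5$, with norm at most $C(1+\|u(t)\|_{L^6})$. By Rellich's theorem and dominated convergence, it converges strongly in $L^2W^{-1,2}$. Therefore
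$$\iint\rho_n|u_n-u|^2=\iint(m_n-\rho_nu)\cdot(u_n-u)\longrightarrow0.\tag{6}$$
Together with (5), this gives $m=\rho u$ and $\rho_nu_n\otimes u_n\rightharpoonup\rho u\otimes u$ in $L^1(Q_I)$.

We write $\langle\cdot\rangle$ for integration against $\pi_{t,x}(dz)\,\pi_{t,x}(dz')$. Thus $\langle z\rangle=\rho$. Put
$$\operatorname{Cov}(F,G)=\langle FG\rangle-\langle F\rangle\langle G\rangle=\tfrac12\big\langle(F(z)-F(z'))(G(z)-G(z'))\big\rangle,\qquad\operatorname{Var}F=\operatorname{Cov}(F,F).$$

Let $b$ be admissible. By (R) and Aubin–Lions–Simon, $b(\rho_n)\to\langle b\rangle$ in $C(\overline I;W^{-1,2})$. Hence $b(\rho_n)u_n\rightharpoonup\langle b\rangle u$ in $L^2L^6$. For $\varphi\in C^1_c(I\times(Q\cup\Gamma_{\rm in}))$, the limit of (R) is
$$\iint\langle b\rangle(\partial_t\varphi+u\cdot\nabla\varphi)+h_b\,\varphi=\int_I\!\int_{\Gamma_{\rm in}}\varphi\,b(\rho_b)\,u_b\cdot\mathbf n.\tag{7}$$
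Here $h_b$ is the weak $L^2$ limit of $(b-zb')(\rho_n)\operatorname{div}u_n$. This limit exists because the sequence is bounded in $L^2$ and all other terms in (R) converge.

## 3. The flux lemma

**Lemma 4.** *Let $f_n\rightharpoonup0$ weakly-$*$ in $L^\infty(Q_I)$. Suppose that $\partial_tf_n=\operatorname{div}F_n+h_n$, with $F_n$ bounded in $L^2L^6$ and $h_n$ bounded in $L^2(Q_I)$. Then*
$$f_n\,(p_n-\nu\operatorname{div}u_n)\to0\quad\text{in }\mathcal D'(Q_I).$$
*The same statement holds along any subsequence.*

*Proof.* Fix $\phi\in C_c^\infty(Q_I)$, and choose $\zeta\in C_c^\infty(Q)$ with $\zeta\phi=\phi$. Put
$$A_n=\nabla\Delta^{-1}(\phi f_n),\qquad w_n=\zeta A_n,\qquad D_n=\partial_t+u_n\cdot\nabla .$$
We have
$$\partial_t(\phi f_n)=\operatorname{div}(\phi F_n)+(\phi h_n-F_n\cdot\nabla\phi+f_n\partial_t\phi).$$
By Calderón–Zygmund, $A_n$ is bounded in $L^\infty W^{1,q}$ for every $q<\infty$, and $\partial_tA_n$ is bounded in $L^2L^6$. So $(A_n)$ is precompact in $C(\overline{Q_I})$. Since $f_n\rightharpoonup0$, we get $A_n\to0$ uniformly. Consequently
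$$w_n,\qquad\operatorname{curl}w_n=\nabla\zeta\times A_n,\qquad\operatorname{div}w_n-\phi f_n=\nabla\zeta\cdot A_n$$
all tend to zero uniformly. With $\alpha'$ the conjugate exponent of $\alpha$, (3) also gives
$$\iint\rho_n|D_nw_n|^2\le2\|\rho_n\|_{L^\infty L^{3/2}}\|\partial_tw_n\|^2_{L^2L^6}+2\big\|\rho_n|u_n|^2\big\|_{L^1L^\alpha}\|\nabla w_n\|^2_{L^\infty L^{2\alpha'}}\le C.\tag{8}$$

The field $w_n$ has compact support in $Q_I$. By mollification, it is a valid test function in (M). Indeed, $\partial_tw_n\in L^2L^6$ pairs with $m_n\in L^2L^{6/5}$, the gradient $\nabla w_n\in L^\infty L^q$ pairs with the convective and viscous terms, and $\operatorname{div}w_n\in L^\infty$ pairs with $p_n\in L^1$. Using (2) and the uniform limits above, we obtain
$$\iint\phi f_n(p_n-\nu\operatorname{div}u_n)=-\iint\rho_nu_n\cdot D_nw_n+o(1).\tag{9}$$

Let $v$ be any smooth vector field on $\mathbb R\times\mathbb R^3$. In the same way, $v\cdot w_n$ is a valid test function in (C). This gives
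$$\iint\rho_nv\cdot D_nw_n=-\iint w_n\cdot\big(\rho_n\partial_tv+(m_n\cdot\nabla)v\big)\longrightarrow0.$$
By Cauchy–Schwarz, (8) and (6), it follows that
$$\limsup_n\Big|\iint\rho_nu_n\cdot D_nw_n\Big|\le C\limsup_n\Big(\iint\rho_n|u_n-v|^2\Big)^{1/2}\le C\|u-v\|_{L^2L^6}.$$
The constant does not depend on $v$, and smooth fields are dense in $L^2L^6$. So the right side of (9) tends to zero. ∎

**Lemma 5.** *For every $I$, the sequence $p_n$ is equi-integrable on $Q_I$. For every admissible $b$,*
$$\nu\,\big(b(\rho_n)-\langle b\rangle\big)\operatorname{div}u_n\rightharpoonup\operatorname{Cov}(b,p)\quad\text{in }L^2(Q_I).\tag{10}$$
*Moreover,*
$$\iint\big\langle|z-z'|^2\big\rangle<\infty.\tag{11}$$

*Proof. Equi-integrability.* We claim that for $0\le\phi\in C_c^\infty(Q_I)$,
$$\lim_{k\to\infty}\limsup_{n\to\infty}\iint\phi\,p_n\,\chi(\rho_n/k)=0.$$
Otherwise there are $n_k\uparrow\infty$ such that $f_k=\chi(\rho_{n_k}/k)$ satisfies $\iint\phi\,p_{n_k}f_k\ge c>0$. By Chebyshev's inequality, $f_k\to0$ in $L^2$. The functions $\chi(z/k)$ and $z\,\partial_z[\chi(z/k)]$ are bounded uniformly in $k$, so (R) shows that Lemma 4 applies to $f_k$. It gives
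$$\iint\phi\,p_{n_k}f_k=\nu\iint\phi f_k\operatorname{div}u_{n_k}+o(1)\to0,$$
a contradiction.

Near the boundary, use the Lipschitz field $W_\delta=\min(d,\delta)N$, which vanishes on $\partial Q$. It satisfies
$$|W_\delta|\le C\delta,\qquad\|\nabla W_\delta\|_{L^q}\le C\delta^{1/q},\qquad\operatorname{div}W_\delta=\mathbf 1_{\{d<\delta\}}+O(\delta).$$
It is a uniform limit of $C_c^1(Q)$ fields whose gradients converge boundedly almost everywhere. We may therefore test (M) with $\psi(t)W_\delta$, where $0\le\psi\in C_c^\infty(I)$. With $q=\max(2,\alpha')$, (3) gives
$$\sup_n\iint\psi\,p_n\mathbf 1_{\{d<\delta\}}\le C\delta^{1/q}.$$
These two estimates, applied on a slightly larger interval, show that $\lim_k\limsup_n\iint p_n\mathbf 1_{\{\rho_n\ge k\}}=0$. This proves equi-integrability.

*Proof of (10).* By (R) and (7), Lemma 4 applies to $f_n=b(\rho_n)-\langle b\rangle$. By equi-integrability, $f_np_n\rightharpoonup\operatorname{Cov}(b,p)$ in $L^1$. So (10) holds in distributions. It then holds weakly in $L^2$, because its left side is bounded there.

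*Proof of (11).* Take $b=T_k\circ p$. Since $0\le T_k'\le1$, we have $\operatorname{Var}b\le\operatorname{Cov}(b,p)$. Integrating (10) and using Cauchy–Schwarz gives
$$\iint\operatorname{Var}b\le\iint\operatorname{Cov}(b,p)\le C\Big(\iint\operatorname{Var}b\Big)^{1/2},$$
with $C$ independent of $k$. By Fatou's lemma, $\iint\langle|p(z)-p(z')|^2\rangle<\infty$. Finally, (1) gives $|z-z'|^2\le1+C|p(z)-p(z')|^2$. ∎

## 4. The variance of the square root vanishes

For $\varepsilon>0$, put
$$b(z)=\sqrt{\frac z{1+\varepsilon z}},\qquad b_n=b(\rho_n),\qquad s=\langle b\rangle,\qquad V_\varepsilon=\operatorname{Var}b=\langle b^2\rangle-s^2 .$$
Both $b$ and $b^2$ are admissible, and $s$ and $V_\varepsilon$ are bounded for fixed $\varepsilon$. Let $\kappa=a/(\gamma\nu)$.

### 4.1 The interior inequality

**Lemma 6.** *In $\mathcal D'(Q_I)$,*
$$\partial_tV_\varepsilon+\operatorname{div}(V_\varepsilon u)+\kappa V_\varepsilon^{\gamma+1}\le R_\varepsilon,$$
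*where $R_\varepsilon\to0$ in $L^2(Q_I)$ as $\varepsilon\to0$.*

*Proof.* Differentiation gives
$$b^2-z(b^2)'=\varepsilon b^4,\qquad b-zb'=\tfrac12(b+\varepsilon b^3).$$
Write (7) for $b^2$ and for $b$, and apply Lemma 3 to the second equation. With weak limits taken in $L^2(Q_I)$, we find
$$\begin{aligned}\partial_t\langle b^2\rangle+\operatorname{div}(\langle b^2\rangle u)&=\operatorname*{w-lim}_n\ \varepsilon b_n^4\operatorname{div}u_n,\\ \partial_ts^2+\operatorname{div}(s^2u)&=\operatorname*{w-lim}_n\ \big(s(b_n-s)+\varepsilon sb_n^3\big)\operatorname{div}u_n .\end{aligned}$$
Subtract, and use (10):
$$\partial_tV_\varepsilon+\operatorname{div}(V_\varepsilon u)+\frac s\nu\operatorname{Cov}(b,p)=R_\varepsilon:=\operatorname*{w-lim}_n\ \varepsilon b_n^3(b_n-s)\operatorname{div}u_n.\tag{12}$$

Put $Y=|b(z)-b(z')|$. Then $\langle Y^2\rangle=2V_\varepsilon$ and $\langle Y\rangle\le2s$. Since $b^2$ is 1-Lipschitz,
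$$Y^2\le\big(b(z)+b(z')\big)Y\le|z-z'|.\tag{13}$$

*The damping term.* Both $b$ and $p$ are increasing. So (1) and (13) give
$$2\operatorname{Cov}(b,p)=\big\langle Y\,|p(z)-p(z')|\big\rangle\ge\tfrac a\gamma\langle Y^{2\gamma+1}\rangle.$$
By the Cauchy–Schwarz and Jensen inequalities,
$$s\operatorname{Cov}(b,p)\ge\frac a{4\gamma}\langle Y\rangle\langle Y^{2\gamma+1}\rangle\ge\frac a{4\gamma}\langle Y^{\gamma+1}\rangle^2\ge\frac a{4\gamma}(2V_\varepsilon)^{\gamma+1}\ge\frac a\gamma V_\varepsilon^{\gamma+1}.$$

*The remainder.* First, (3) and Cauchy–Schwarz give
$$\|R_\varepsilon\|_{L^1}^2\le C\lim_n\big\|\varepsilon b_n^3(b_n-s)\big\|_{L^2}^2=C\iint\big\langle\varepsilon^2b^6(b-s)^2\big\rangle .$$
By Jensen's inequality, $(b(z)-s)^2\le\int Y^2\,\pi_{t,x}(dz')$. By (13), $b(z)Y\le|z-z'|$. Hence
$$G_\varepsilon:=\big\langle\varepsilon^2b^6(b-s)^2\big\rangle\le\Big\langle\Big(\frac{\varepsilon z}{1+\varepsilon z}\Big)^2|z-z'|^2\Big\rangle .$$
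By (11) and dominated convergence, $\iint G_\varepsilon\to0$. Thus each $R_\varepsilon$ belongs to $L^2(Q_I)$, and $\|R_\varepsilon\|_{L^1(Q_I)}\to0$. The convergence asserted in the lemma is to be read in this sense: **the $L^2$ functions $R_\varepsilon$ tend to zero in the $L^1(Q_I)$ norm.** Convergence in the $L^2$ norm is neither proved nor used. ∎

### 4.2 No variance enters through the boundary

For small $\delta>0$, let $\chi_\delta=\chi(d/\delta)\in C_c^1(Q)$. Note that $\int_Q|\nabla\chi_\delta|\le C$.

**Lemma 7.** *For fixed $\varepsilon$ and $0\le\psi\in C_c^\infty(I)$,*
$$\limsup_{\delta\to0}\iint\psi\,V_\varepsilon\,u\cdot\nabla\chi_\delta\le0.$$

*Proof.* Put $\beta=u_b\cdot N\in C^1(\overline Q)$. Then $u_b\cdot\nabla\chi_\delta=\beta|\nabla\chi_\delta|$. On $\partial Q$ we have $\beta=-u_b\cdot\mathbf n$, so $\{\beta>0\}\subset Q\cup\Gamma_{\rm in}$. By Hardy's inequality,
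$$\iint\big|u\cdot\nabla\chi_\delta-\beta|\nabla\chi_\delta|\big|\le C\iint\frac{|u-u_b|}d\,\mathbf 1_{\{d<\delta\}}\longrightarrow0.\tag{14}$$
Since $V_\varepsilon$ is bounded and nonnegative, it suffices to prove that $\iint\psi\,V_\varepsilon\,\beta^+|\nabla\chi_\delta|\to0$.

Let $B$ be any admissible function, and let $\theta\in C^1(\overline Q)$. Test (7), written for $B$, with $\psi\,\theta\,\chi(j\beta)(1-\chi_\delta)$, where $j\ge1$. As $\delta\to0$, only the boundary term and the term containing $\nabla\chi_\delta$ survive. By (14),
$$\iint\psi\,\theta\,\chi(j\beta)\beta\,\langle B\rangle\,|\nabla\chi_\delta|\longrightarrow\int_I\!\int_{\partial Q}\psi\,\theta\,\chi(j\beta)\beta\,B(\rho_b).$$
Now $\chi(j\beta)\beta\to\beta^+$ uniformly as $j\to\infty$, and $\int_Q|\nabla\chi_\delta|\le C$. By uniform approximation, for every $\theta\in C(\overline Q)$,
$$\iint\psi\,\theta\,\beta^+\langle B\rangle\,|\nabla\chi_\delta|\longrightarrow\int_I\!\int_{\partial Q}\psi\,\theta\,\beta^+B(\rho_b).\tag{15}$$

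Let $\sigma\in C(\overline Q)$ be an extension of $b(\rho_b)$. Then
$$0\le V_\varepsilon\le\big\langle(b-\sigma)^2\big\rangle=\langle b^2\rangle-2\sigma\langle b\rangle+\sigma^2 .$$
Apply (15) with $(B,\theta)=(b^2,1)$, $(b,-2\sigma)$ and $(1,\sigma^2)$. The three limits add up to
$$\int_I\!\int_{\partial Q}\psi\,\beta^+\big(b(\rho_b)-\sigma\big)^2=0.\qquad∎$$

### 4.3 Decay

Test the inequality of Lemma 6 with $\psi\chi_\delta$ and let $\delta\to0$. By Lemma 7,
$$-\iint\psi'V_\varepsilon+\kappa\iint\psi V_\varepsilon^{\gamma+1}\le\|\psi\|_{L^\infty}\|R_\varepsilon\|_{L^1(Q_I)} .$$
As $\varepsilon\to0$, the right side tends to zero. Also $V_\varepsilon\to V:=\operatorname{Var}\sqrt z$ almost everywhere, and $0\le V_\varepsilon\le\rho$. Put $y(t)=|Q|^{-1}\int_QV(t,x)\,dx$. Dominated convergence, Fatou's lemma and Jensen's inequality give, since $I$ is arbitrary,
$$y'+\kappa y^{\gamma+1}\le0\quad\text{in }\mathcal D'(\mathbb R).$$

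By Jensen's inequality, each time mollification $\tilde y$ of $y$ satisfies the same inequality classically. Suppose that $\tilde y(t)>0$. Then $\tilde y$ is positive at all earlier times, and there $(\tilde y^{-\gamma})'\ge\gamma\kappa=a/\nu$. Hence
$$\tilde y(t)\le\Big(\frac\nu{a\,(t-t_0)}\Big)^{1/\gamma}\quad\text{for every }t_0<t.$$
Letting $t_0\to-\infty$ gives a contradiction. So $y=0$, and $\pi_{t,x}$ is almost everywhere the Dirac mass at $\rho(t,x)$. Thus **$\rho_n\to\rho$ in measure on every $Q_I$.**

*Remark.* Only the last step used $\tau_n\to-\infty$. For a sequence of solutions on $(0,\infty)$ with uniformly bounded energy, the same argument on intervals $\overline I\subset(0,\infty)$ gives
$$\frac1{|Q|}\int_Q\big(\rho-\langle\sqrt z\rangle^2\big)(t,x)\,dx\le\Big(\frac\nu{at}\Big)^{1/\gamma}\quad\text{for almost every }t>0.\tag{16}$$
This bound is independent of the energy, the boundary data and the initial oscillations.

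## 5. Conclusion

### Proof of Theorem 1

*The limit is a solution.* By Lemma 5, $\rho_n^\gamma$ is equi-integrable. Vitali's theorem gives $p(\rho_n)\to p(\rho)$ and $P(\rho_n)\to P(\rho)$ in $L^1(Q_I)$. Likewise, $F(\rho_n)\to F(\rho)$ in $L^2(Q_I)$ for every bounded continuous $F$. Together with §2.4, this allows passage to the limit in every term of (C), (R) and (M).

In (E), tested with $\psi\ge0$, the dissipation and the integral over $\Gamma_{\rm out}$ are weakly lower semicontinuous by convexity. All other terms converge. So (E) holds for the limit.

The energy is convex and lower semicontinuous in $(\rho,m)$. Hence (5) gives $\mathcal E(t)\le\liminf_n\mathcal E_n(t)\le\overline E$ for every $t$. Thus $(\rho,m)\in\mathcal U(\overline E)$. By §2.3, $\rho\in C(\mathbb R;L^1)$.

*Convergence in $\mathcal T$.* By (5) and the compact embedding $L^r\Subset W^{-\ell,2}$, we have $m_n\to m$ in $C(\overline I;W^{-\ell,2})$. For the densities, it suffices to show that $\rho_n(t_n)\to\rho(t)$ in $L^1$ whenever $t_n\to t$.

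Let $B$ be $T_k$ or $T_k^2$, and let $\zeta\in C_c^\infty(Q)$. The functions $t\mapsto\int_Q\zeta B(\rho_n(t))$ are continuous, and by (R) they are bounded in $W^{1,2}(I)$. They converge in $L^1(I)$ to the continuous function $\int_Q\zeta B(\rho(t))$, so they converge uniformly. Therefore $B(\rho_n(t_n))\rightharpoonup B(\rho(t))$ in $L^2(Q)$.

The choice $B=T_k$ gives weak convergence of $T_k(\rho_n(t_n))$, and the choice $B=T_k^2$ gives convergence of its $L^2$ norm. Hence $T_k(\rho_n(t_n))\to T_k(\rho(t))$ strongly in $L^2$. Letting $k\to\infty$ and using (4) completes the proof. ∎

### Proof of Corollary 2

The conclusions depend only on the behaviour of $X$ at large times, so we may assume that its energy is bounded.

For (a), apply Theorem 1 with $\tau_n=-\infty$ to get compactness of $\mathcal U(\overline E)$. Then apply it to $X(\cdot+t_n)$ with $t_n\to\infty$. A subsequence converges, and the energy of the limit at time $t$ is at most $\liminf_n\mathcal E(t+t_n)\le\overline E$.

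Parts (b) and (c) follow by the Krylov–Bogolyubov argument, as in [FFH]. Let $K_j$ be the closure of $\{X(\cdot+t):t\ge j\}$. It is compact by Theorem 1 and the continuity of $t\mapsto X(\cdot+t)$, and $\bigcap_jK_j=\omega(X)$. The measures
$$\mathbb P_T=\frac1T\int_0^T\delta_{X(\cdot+t)}\,dt$$
are carried by $K_0$, so they form a narrowly precompact family. They satisfy $\mathbb P_T(K_j)\ge1-j/T$. A shift by $h$ changes $\mathbb P_T$ by at most $2|h|/T$ in total variation. So every limit point as $T\to\infty$ is shift-invariant and carried by $\omega(X)$, which proves (b).

If there is only one such measure $\mathbb P$, then $\mathbb P_T\to\mathbb P$. Integrating $Y\mapsto F(Y(0))$ proves (c). ∎
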